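\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newcommand{\mX}{{\mathbb X}}
\newcommand{\mM}{{\mathbb M}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\BOF}{\breve{O}_F}
\newcommand{\No}{{\rm Nilp}_{\breve O_F}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The unitary description of the Drinfeld half-plane]
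{A short proof of the unitary description of the Drinfeld $p$-adic half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudla and Rapoport identified Drinfeld's moduli space of special formal
modules of dimension two with a moduli space of polarized formal $O_F$-modules
on which the integers of a quadratic extension $E/F$ act. We give a short proof
of their theorem. The comparison morphism is a closed immersion. Comparing
volumes of lattices shows that it is onto on geometric points, and a tangent
space calculation shows that its target has embedding dimension at most two.
Since its source has dimension two, it is an isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field. We write $O_F$ for its integers, $\pi$ for a
uniformizer, and $q$ for the order of the residue field $k$. The completed
maximal unramified extension $\breve F$ has integers $\BOF$ and residue field
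$\bar k$. Let $\No$ be the category of $\BOF$-schemes $S$ on which $\pi$ is
locally nilpotent, and put $\bar S=S\otimes_{\BOF}\bar k$. The half-plane
$\mathbb P^1_F\smallsetminus\mathbb P^1(F)$ has a semi-stable formal model due to
Deligne, whose base change to $\BOF$ we call $\breve\Omega_F$.

In the quaternion division algebra $B$ over $F$, with maximal order $O_B$, fix an
unramified quadratic subfield $F'$ and elements $\Pi\in O_B$ and
$\delta\in O_{F'}^\times$ with
\[
\Pi^2=\pi,\qquad \Pi a=\bar a\,\Pi\quad(a\in F'),\qquad \bar\delta=-\delta .
\]
Let $X$ be a formal $O_F$-module over $S$ of dimension $2$ and $F$-height $4$. An
action $\iota_B$ of $O_B$ on $X$ is \emph{special} if the two eigensummands of
$O_{F'}$ in $\Lie X$ have rank one. Fix such a pair $(\mX,\iota_\mX)$ over
$\bar k$. Drinfeld's functor $\M$ on $\No$ classifies triples
$(X,\iota_B,\varrho)$, with $\iota_B$ special and
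$\varrho:X_{\bar S}\to\mX_{\bar S}$ an $O_B$-linear quasi-isogeny of height zero.
It is represented by $\breve\Omega_F$, see \cite{D}, \cite{BC}. Of this theorem
our proof uses only the following consequence, which is also checked directly in
section~\ref{remarks}:
\begin{equation}\label{dimM}
\dim\widehat{\mathcal O}_{\M,y}\ \geq\ 2\qquad\text{for all } y\in\M(\bar k).
\end{equation}

Put $b^*=\Pi b'\Pi^{-1}$, where $b\mapsto b'$ is the main involution of $B$. Thus
$a^*=a$ for $a\in F'$, and $\Pi^*=-\Pi$. The next result is needed in order to
state the main theorem; see \cite[p.~138]{BC} and \cite[\S5.1]{KRZ}.

\begin{prop}[Drinfeld]\label{drinfeld}
There is a principal polarization $\lambda^0_\mX$ of $\mX$ whose Rosati
involution induces $b\mapsto b^*$ on $B$. For every
$(X,\iota_B,\varrho)\in\M(S)$, the pullback $\varrho^*(\lambda^0_\mX)$ lifts
uniquely to a principal polarization $\lambda^0_X$ of $X$.
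\end{prop}

Now let $E/F$ be a quadratic extension, with $p\neq2$ if it is ramified. We embed
$E$ in $B$ and make the above choices in such a way
that\footnote{These are the choices of \cite{KR}, where $\delta$ is called $\zeta$
in the ramified case. For $p=2$ the equality $O_E=O_F[\delta]$ written in
\cite{KR} in the unramified case cannot hold. All that matters is that $\delta$ is
a unit of trace zero.} $E=F'$ in the unramified case and $E=F(\Pi)$ in the
ramified case. In both cases $O_B=O_E[\Pi,\delta]$. For
$(X,\iota_B,\varrho)\in\M(S)$, and in particular for $\mX$, set
\[
\lambda_X=\begin{cases}
\lambda^0_X\circ\iota_B(\Pi\delta)&\text{if $E/F$ is unramified,}\\
\lambda^0_X&\text{if $E/F$ is ramified.}
\end{cases}
\]
The functor $\N_E$ on $\No$ classifies quadruples $(X,\iota,\lambda,\varrho)$ of
the following kind.
\begin{enumerate}
\item[(a)] $X$ is a formal $O_F$-module of dimension $2$ over $S$, and $\iota$ is
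an action of $O_E$ such that each $\iota(\alpha)$ has characteristic polynomial
$(T-\alpha)(T-\bar\alpha)$ on $\Lie X$ (the \emph{Kottwitz condition}).
\item[(b)] $\lambda:X\to X^\vee$ is a polarization whose Rosati involution induces
conjugation on $O_E$. If $E/F$ is unramified, $\Ker\lambda$ is killed by $\pi$ and
has order $q^2$. If $E/F$ is ramified, $\lambda$ is principal.
\item[(c)] $\varrho:X_{\bar S}\to\mX_{\bar S}$ is an $O_E$-linear quasi-isogeny of
height zero, and $\varrho^*(\lambda_\mX)$ is locally an $O_F^\times$-multiple of
$\lambda_{\bar S}$.
\end{enumerate}
Isomorphisms are required to respect $\iota$ and $\varrho$, and to respect
$\lambda$ locally up to $O_F^\times$. The functors $\M$ and $\N_E$ are formal
schemes, locally formally of finite type over $\Spf\BOF$, by \cite{RZ}.

If $(X,\iota_B,\varrho)\in\M(S)$, then $(X,\iota_B|O_E,\lambda_X,\varrho)$
satisfies (a)--(c). Indeed, in the unramified case (a) is the special condition,
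and (b) holds because $\Pi\delta$ is fixed by $*$, induces conjugation on $E$, and
has kernel $X[\Pi]$. In the ramified case (a) holds because $\Pi$ interchanges the
two eigensummands of $\Lie X$ and has square $\pi$, and (b) holds because
$\Pi^*=-\Pi$. Condition (c) is clear. We give a new proof of the following result
\cite[Theorem~1.2]{KR}.

\begin{thm}[Kudla--Rapoport]\label{main}
Let $E/F$ be a quadratic extension, with $p\ne2$ if $E/F$ is ramified. Then
\[
\eta:\M\longrightarrow\N_E,\qquad
(X,\iota_B,\varrho)\longmapsto(X,\iota_B|O_E,\lambda_X,\varrho),
\]
is an isomorphism of formal schemes.
\end{thm}

Together with Drinfeld's theorem, this gives the description in the title.

\begin{coro}
$\N_E\simeq\breve\Omega_F$. In particular, $\N_E$ is $\pi$-adic and has
semi-stable reduction.
\end{coro}

The proof in \cite{KR} describes the reduced locus of $\N_E$ as a tree of
projective lines, and uses this to show that a certain involution of $\N_E$ is
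trivial. The outcome is a second polarization of the universal object, whose ratio
with $\lambda$ is the missing generator of $O_B$. In the ramified case the special
condition is then deduced from a flatness theorem of Pappas \cite{P}. Kirch
\cite[\S5]{Ki} simplified this by constructing the second polarization on the
larger moduli space in which $\lambda$ is forgotten, first at geometric points and
then by deformation theory. Kudla, Rapoport and Zink \cite[\S5]{KRZ} gave a proof
based on displays. Scholze and Weinstein \cite[Lecture~25]{SW} construct an
isomorphism of this kind by integral $p$-adic Hodge theory.

The point of this note is that nothing has to be constructed on the universal
object. In view of \eqref{dimM}, it is enough to show that $\eta$ is a closed
immersion which is onto on $\bar k$-points, and that $\N_E$ has embedding
dimension at most two. This takes only linear algebra over $\BOF$ and $\bar k$,
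and one product of two matrices. We need no description of the reduced locus, no
local models, no calculation with displays, and no deformation theory beyond
$\bar k[\eps]$. The prime $2$ needs no separate treatment in the unramified case.

The closest earlier work is \cite{Ki}. The closed immersion of Lemma~\ref{closed}
appears there, and the form to which we apply Lemma~\ref{volume} is the second
polarization of \cite{KR} and \cite{Ki} at a geometric point. Proving that a
closed immersion into a regular scheme is an isomorphism by comparing dimensions
is a standard device, and the regularity of $\N_E$ is also known from the theory
of local models. Our contribution is the reduction to Proposition~\ref{key} and
its direct proof.

\medskip

{\bf Notation.} Formal $O_F$-modules are $p$-divisible and strict, so $O_F$ acts
on the Lie algebra through the structure map. The dual $X^\vee$ is taken in the
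category of such modules, and a polarization is an antisymmetric isogeny
$X\to X^\vee$. For $\BOF$-lattices in one vector space, $[\Lambda:\Lambda']$ is
the length of $\Lambda/(\Lambda\cap\Lambda')$ minus that of
$\Lambda'/(\Lambda\cap\Lambda')$. We use the following general facts. For the
last two in the setting of $O_F$-modules, see \cite{ACZ}, \cite[Appendix~B]{F}
and \cite[\S11]{Mi}.

\emph{Rigidity} \cite[Ch.~2]{RZ}. Along a nilpotent thickening in $\No$,
quasi-isogenies lift uniquely, and homomorphisms have at most one lift. The locus
where a given quasi-isogeny is an isogeny is a closed subscheme of the base
\cite[Prop.~2.9]{RZ}.

\emph{Dieudonn\'e theory.} A formal $O_F$-module $X$ over $\bar k$ is determined
by its covariant relative Dieudonn\'e module $(M,V)$, which is free over $\BOF$ of
rank the $F$-height. Put
\[
D=M/\pi M,\qquad L=VM/\pi M,\qquad\text{so that}\quad \Lie X=D/L .
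\]
A polarization gives an alternating form $\gs{\ }{\ }:M\times M\to\BOF$, perfect
if the polarization is principal, and $L$ is isotropic for its reduction modulo
$\pi$.

\emph{First order deformations} (Grothendieck--Messing). The space of deformations
of $X$ to $\bar k[\eps]$, $\eps^2=0$, is $\Hom(L,D/L)$. The deformation attached
to $f$ has Lie algebra $D[\eps]/L_f$, where
\[
L_f=\{v+\eps w\mid v\in L,\ w\in D,\ w+L=f(v)\}.
\]
An endomorphism of $X$ deforms if and only if it preserves $L_f$, that is,
commutes with $f$. A polarization deforms if and only if $L_f$ is isotropic, that
is,
\begin{equation}\label{sym}
\gs{f(v)}{w}=\gs{f(w)}{v}\qquad\text{for all } v,w\in L.
\end{equation}

\section{Reduction to a statement about one point}\label{reduction}

Theorem~\ref{main} rests on the following proposition.

\begin{prop}\label{key}
Let $x\in\N_E(\bar k)$, and let $A=\widehat{\mathcal O}_{\N_E,x}$, with maximal
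ideal $\fm$.

{\rm(i)} The point $x$ lies in the image of $\eta$.

{\rm(ii)} The ideal $\fm$ can be generated by two elements.
\end{prop}

We first deduce the theorem from it.

\begin{lemma}\label{closed}
The morphism $\eta$ is a closed immersion.
\end{lemma}

\begin{proof}
Let $(X,\iota,\lambda,\varrho)\in\N_E(S)$. For $b\in B^\times$, let $b_X$ be the
quasi-isogeny of $X$ lifting $\varrho^{-1}\iota_\mX(b)\varrho$. If $b\in O_E$,
then $b_X=\iota(b)$. A preimage under $\eta$ must have $\iota_B(b)=b_X$, so there
is at most one. It exists if and only if $\Pi_X$ and $\delta_X$ are isogenies and
the resulting action of $O_B=O_E[\Pi,\delta]$ is special. Indeed, $\lambda_X$ and
$\lambda$ then agree locally up to $O_F^\times$, because they do so over $\bar S$.
The first condition is closed. Where it holds, the second is open and closed,
since the eigensummands of $\Lie X$ have locally constant rank.
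\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in\N_E(\bar k)$. By (i), $x=\eta(y)$ for some $y$, and by
Lemma~\ref{closed} the map $A\to\widehat{\mathcal O}_{\M,y}$ is surjective. So
$\dim A\ge2$ by \eqref{dimM}. By (ii), $A$ is then regular of dimension $2$, and
in particular a domain. Its proper quotients have dimension at most $1$, whence
$A=\widehat{\mathcal O}_{\M,y}$.

Now let $S\to\N_E$ be a morphism, with $S$ of finite type over some $\BOF/\pi^n$.
The closed subscheme $\M\times_{\N_E}S$ of $S$ contains every infinitesimal
neighbourhood of every closed point, so it equals $S$ by Krull's intersection
theorem. As $\N_E$ is locally an inductive limit of such schemes, $\eta$ is an
isomorphism.
\end{proof}

It remains to prove Proposition~\ref{key}. We set up here what is common to the
two cases.

Let $\mM$ be the Dieudonn\'e module of $\mX$ and $N=\mM[1/\pi]$. The action of
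$F'$ gives a $\mathbb Z/2$-grading $N=N_0\oplus N_1$. Both $V$ and $\Pi$ have
degree one, so $\dim N_i=2$. Let $\psi$ be the alternating form of
$\lambda^0_\mX$. Then $\mM$ is self-dual for $\psi$, and
$\psi(bv,w)=\psi(v,b^*w)$ for $b\in B$. Since $*$ is trivial on $F'$, the planes
$N_0$ and $N_1$ are orthogonal for $\psi$. The form of $\lambda_\mX$ is
\[
\gs vw=\psi(\Pi\delta v,w)\quad\text{(unramified case)},\qquad
\gs vw=\psi(v,w)\quad\text{(ramified case)}.
\]

Let $x=(X,\iota,\lambda,\varrho)$. Through $\varrho$, the Dieudonn\'e module of
$X$ is an $O_E$-stable lattice $M\subset N$ with
\begin{equation}\label{lattice}
[\mM:M]=0,\qquad \gs MM\subset\BOF .
\end{equation}
If $M$ is stable under $O_{F'}$, then $M=M_0\oplus M_1$, and we put
$n_i=[\mM_i:M_i]$. Since $\mX$ is special,
\begin{equation}\label{index}
\dim M_i/VM_{i+1}=[M_i:\mM_i]+[\mM_i:V\mM_{i+1}]+[V\mM_{i+1}:VM_{i+1}]
=1-n_i+n_{i+1}.
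\end{equation}
Thus (i) says that $M$ is stable under $O_B$ and that $n_0=n_1$. We will get the
stability from the next lemma.

\begin{lemma}\label{volume}
Let $K/\breve F$ be a finite field extension and $W$ a $K$-vector space of
dimension $2$. Let $\varphi:W\times W\to\breve F$ be an alternating
$\breve F$-bilinear form with $\varphi(av,w)=\varphi(v,aw)$ for all $a\in K$. If an
$O_K$-lattice $\Lambda$ is self-dual for $\varphi$, then so is every $O_K$-lattice
$\Lambda'$ with $[\Lambda:\Lambda']=0$.
\end{lemma}

\begin{proof}
We have $\varphi(av,v)=\varphi(v,av)=-\varphi(av,v)$, so $\varphi(av,v)=0$. Hence
$\varphi$ factors through $\bigwedge^2_KW$ and is invariant under $\SL_K(W)$. Write
$\Lambda'=g\Lambda$ with $g\in\GL_K(W)$. Then $\det g$ is a unit, and after changing
$g$ by an automorphism of $\Lambda$ we may assume $\det g=1$.
\end{proof}

Once (i) is known, $O_B$ acts on $D$ and $L$, and $\psi$ is the form of the
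principal polarization $\lambda^0_X$. So $\psi$ is perfect on $D$, and $L$ is
maximal isotropic. From $\Pi^2=\pi$ we see that the kernel of $\Pi$ on $D$ is
$\Pi D$, of dimension $2$. Hence either $\Pi L\neq0$ or $L=\Pi D$.

Let $T$ be the set of points of $\N_E(\bar k[\eps])$ above $x$. It is the dual of
the vector space $\fm/(\fm^2+\pi A)$. Therefore $\dim\fm/\fm^2\le\dim T+1$, and
$\dim\fm/\fm^2=\dim T$ if $\pi\in\fm^2$. So (ii) follows from the two assertions
\begin{align}
\Pi L\neq0\ &\Longrightarrow\ \dim T\le1, \label{smooth}\\
L=\Pi D\ &\Longrightarrow\ \dim T\le2\ \text{ and }\ \pi\in\fm^2. \label{singular}
\end{align}
By rigidity, a point of $T$ is determined by the underlying deformation of $X$.
Thus $T$ is a subspace of $\Hom(L,D/L)$, whose elements are $O_E$-linear and
satisfy \eqref{sym}. Finally, we write
$(\tilde X,\tilde\iota,\tilde\lambda,\tilde\varrho)$ for the universal object over
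$A/\fm^2$.

\section{The unramified case}\label{unram}

Here $E=F'$, so $M=M_0\oplus M_1$.

\begin{proof}[Proof of Proposition~\ref{key}{\rm(i)}]
The Kottwitz condition says that both spaces $M_i/VM_{i+1}$ are lines, so $n_0=n_1$
by \eqref{index}. Since $n_0+n_1=0$ by \eqref{lattice}, we get $n_0=n_1=0$.
Lemma~\ref{volume}, applied to $K=\breve F$, $W=N_i$ and $\varphi=\psi$, shows that
$M_0$ and $M_1$ are self-dual for $\psi$. Hence so is $M$. Now $\delta M=M$, and
\[
\psi(\Pi M,M)=\psi(\Pi\delta M,M)=\gs MM\subset\BOF .
\]
Therefore $\Pi M\subset M$, and $M$ is stable under $O_B=O_E[\Pi]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}{\rm(ii)}]
Let $l_i$ span the line $L_i\subset D_i$. An $O_E$-linear map $f:L\to D/L$ is given
by the two elements $f(l_i)$ of the lines $D_i/L_i$. Hence $\dim T\le2$.

Suppose that $\Pi L\ne0$, say $\Pi l_1\neq0$. Then $\Pi\delta l_1$ is a non-zero
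vector of $D_0$, so the linear form
$\gs{\,\cdot\,}{l_1}=-\psi(\Pi\delta l_1,\,\cdot\,)$ on $D_0/L_0$ is non-zero. The
relation $\gs{f(l_0)}{l_1}=\gs{f(l_1)}{l_0}$ of \eqref{sym} therefore determines
$f(l_0)$ in terms of $f(l_1)$. This proves \eqref{smooth}.

Suppose that $L=\Pi D$, so that $\Pi O_B$ kills $\Lie X$. As $\pi$ kills
$\Ker\tilde\lambda$, there is a homomorphism $\tilde\mu:\tilde X^\vee\to\tilde X$
with $\tilde\mu\circ\tilde\lambda=\pi$. Over $\bar k$ these two maps are
\[
\lambda=\lambda^0_X\circ\iota_B(b),\qquad
\mu=\iota_B(\pi b^{-1})\circ(\lambda^0_X)^{-1},
\qquad\text{with } b\in O_F^\times\,\Pi\delta .
\]
Both $b$ and $\pi b^{-1}$ lie in $\Pi O_B$. So the matrices of $\tilde\lambda$ and
$\tilde\mu$ on the Lie algebras have entries in $\fm/\fm^2$, and their product is
zero. But this product is the scalar matrix $\pi$. Hence $\pi\in\fm^2$, which proves
\eqref{singular}.
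\end{proof}

\section{The ramified case}\label{ram}

Here $E=F(\Pi)$ and $p\ne2$. The space $N$ has dimension $2$ over the field
$\breve E=E\otimes_F\breve F$, and $M$ is self-dual for $\psi=\gs{\ }{\ }$ because
$\lambda$ is principal.

\begin{proof}[Proof of Proposition~\ref{key}{\rm(i)}]
Put $\varphi(v,w)=\psi(\delta^{-1}v,w)$. As $\delta$ is a unit with $\delta^*=\delta$,
this form is alternating and $\mM$ is self-dual for it. As $\Pi$ anticommutes with
$\delta$ and $\Pi^*=-\Pi$, we have $\varphi(\Pi v,w)=\varphi(v,\Pi w)$.
Lemma~\ref{volume}, applied to $K=\breve E$ and $W=N$, shows that $M$ is self-dual
for $\varphi$. Now
\[
\varphi(\delta M,M)=\psi(M,M)\subset\BOF .
\]
Therefore $\delta M\subset M$, and $M$ is stable under $O_B=O_E[\delta]$.

It follows that $M=M_0\oplus M_1$. Since $N_0$ and $N_1$ are orthogonal for $\psi$,
both $M_i$ and $\mM_i$ are self-dual in $N_i$. Passing to duals reverses the sign of
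an index, so $n_i=-n_i$. Thus $n_0=n_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}{\rm(ii)}]
The rule $\beta_f(v,w)=\psi(f(v),w)$ identifies $\Hom(L,D/L)$ with the space of
bilinear forms on $L$. For $f\in T$, the form $\beta_f$ is symmetric by \eqref{sym},
and
\begin{equation}\label{skew}
\beta_f(\Pi v,w)=-\beta_f(v,\Pi w)
\end{equation}
because $f$ commutes with $\Pi$.

Suppose that $\Pi l\neq0$ for some $l\in L$. As $\Pi^2=0$ on $L$, the vectors
$l,\Pi l$ form a basis of $L$. Symmetry and \eqref{skew} give $2\beta_f(l,\Pi l)=0$
and $\beta_f(\Pi l,\Pi l)=0$. So $f\in T$ is determined by the number $\beta_f(l,l)$.
This proves \eqref{smooth}.

Suppose that $L=\Pi D$. The symmetric forms on $L$ make up a space of dimension $3$,
and we exhibit one that does not come from $T$. Define $f:L\to D/L$ by
$f(\Pi v)=v+L$. Then $\beta_f(\Pi v,\Pi w)=\psi(v,\Pi w)=\psi(w,\Pi v)$ is symmetric.
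But $L_f$ contains $\Pi v+\eps v$ for all $v\in D$, so $\Pi$ acts on $D[\eps]/L_f$ as
the scalar $-\eps$. Its trace is $-2\eps\neq0$, whereas the Kottwitz condition
requires trace zero. Thus $f\notin T$, and $\dim T\le2$.

Finally, $\Pi$ kills $\Lie X=D/\Pi D$. So the matrix of $\tilde\iota(\Pi)$ on
$\Lie\tilde X$ has entries in $\fm/\fm^2$, and its square is zero. But this square is
the scalar matrix $\pi$. Hence $\pi\in\fm^2$, which proves \eqref{singular}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Concluding remarks}\label{remarks}

The hypothesis $p\neq2$ was used in section~\ref{ram} for the equality
$O_B=O_E[\delta]$, and twice to cancel a factor $2$. It cannot simply be dropped. For
$p=2$ and $E=F(\Pi)$, Kirch \cite{Ki} shows that $\eta$ is not even surjective on
$\bar k$-points, and he finds the extra condition that repairs the moduli problem.

We quoted \eqref{dimM} from Drinfeld's theorem, but it is a much more elementary
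fact. For completeness we recall the usual local model argument, cf.\
\cite[Ch.~3]{RZ}. It uses Grothendieck--Messing theory for an arbitrary square-zero
thickening of Artinian rings: deformations correspond to lifts of the Hodge
filtration to the crystal, and an endomorphism deforms if and only if it preserves
the lifted filtration.

Let $y=(X,\iota_B,\varrho)\in\M(\bar k)$. To deform $X$ with its $O_{F'}$-action is to
lift a line in each of two free modules of rank two. So the universal deformation
ring is $P=\BOF[[s,t]]$, with maximal ideal $\fn$ say, and
$\widehat{\mathcal O}_{\M,y}=P/I$, where $I\subset\fn$ defines the locus to which $\Pi$
deforms. It suffices to show that $I$ is principal. Put $R'=P/(\fn I+\fn^r)$ and
$R=P/(I+\fn^r)$, with $r$ so large that the kernel $J$ of $R'\to R$ is $I/\fn I$. The
value $D'=D'_0\oplus D'_1$ at $R'$ of the crystal of $X_R$ carries an action of $O_B$.
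The Hodge filtration of $X_{R'}$ has the form $R'v_0\oplus R'v_1$, and $J$ is the
smallest ideal modulo which $\Pi$ preserves it.

Since $\Pi$ commutes with $V$ and $X$ is special, the two indices
$[M_i:\Pi M_{i+1}]$ are equal, hence equal to $1$. By Nakayama's lemma there are
$e_i\in D'_i$ such that $e_i,\Pi e_{i+1}$ is a basis of $D'_i$. Let $\omega_i$ be the
alternating form on $D'_i$ with $\omega_i(e_i,\Pi e_{i+1})=1$. One checks on these
bases that $\omega_0(v,\Pi w)=\omega_1(w,\Pi v)$ for $v\in D'_0$ and $w\in D'_1$. So
the conditions $\Pi v_1\in R'v_0$ and $\Pi v_0\in R'v_1$ are both defined by the
single element $\omega_0(v_0,\Pi v_1)$. Thus $J$ is principal, and so is $I$.

\end{document}
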